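\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Enclosing a convex body in a small simplex, one dimension at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galicer, Merzbacher and Pinasco proved that every convex body $K\subset\R^n$ lies in a simplex $S$ \emph{with the same barycenter} satisfying
\[
\left(\frac{\vol(S)}{\vol(K)}\right)^{1/n}\leq d\sqrt n,
\]
where $d$ is an absolute constant. We give a short, self-contained proof by induction on the dimension, with $d=16$. The key step is one application of the Cauchy--Schwarz inequality, which puts any centrally symmetric polytope inside a cylinder of at most $\sqrt n$ times its volume.
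\end{abstract}

\maketitle

\section{Introduction}

A classical way to compare a convex body with a model shape is to ask how much volume is wasted when the body is enclosed in an affine copy of the model. This note deals with the case in which the model is a simplex.

By a convex body we mean a compact convex subset of $\R^n$ with interior points. Polytopes and simplices are always convex and full-dimensional, and a body $K$ is called symmetric if $K=-K$. We write $\vol$ for volume in $\R^n$, $\vol_{n-1}$ for volume in a hyperplane, $\|\cdot\|$ for the Euclidean norm and $B_2^n$ for its unit ball. A simplex is \emph{centered} if its barycenter is the origin, that is, if its vertices add up to zero.

Let $S(K)$ be the least value of $(\vol(S)/\vol(K))^{1/n}$ over the simplices $S\supset K$. Let $S_\circ(K)$ be the least value when $S$ must also have the same barycenter as $K$.

\begin{problem}\label{problem}
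Find the order of growth in $n$ of the largest possible values of $S(K)$ and $S_\circ(K)$.
\end{problem}

Gross \cite{Gross} found the maximum of $S(K)$ in the plane. In general dimension, Chakerian \cite{Chakerian} and Kanazawa \cite{Kanazawa} obtained $S(K)\leq n^{(n-1)/n}$. The volume ratio estimate of Giannopoulos and Hartzoulaki \cite{GH} lowers this to order $\sqrt n\log n$, and its recent improvement \cite{GMP2} to order $\sqrt{n\log n}$. Problem~\ref{problem} was solved by Galicer, Merzbacher and Pinasco \cite[Theorem 1.3]{GMP}: in both cases the order is $\sqrt n$. We prove their theorem in the following form.

\begin{theorem}\label{main}
Every convex body $K\subset\R^n$ is contained in a simplex $S$ which has \emph{the same barycenter} as $K$ and satisfies
\begin{equation}\label{mainbound}
\left(\frac{\vol(S)}{\vol(K)}\right)^{1/n}\leq 16\sqrt n .
\end{equation}
\end{theorem}

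Two proofs appear in \cite{GMP}, and both begin by passing to the difference body $K-K$. The first uses random simplices in an isotropic body, polarity and the Bourgain--Milman inequality. The second, which arose from comments of the referee of that paper, is the simplest earlier proof known to us. It quotes the theorem of Dvoretzky and Rogers \cite[Theorem 5A]{DR} to enclose $K-K$ in a small parallelepiped, and then places an explicit simplex around the cube. The difficulty of that proof lies in the quoted theorem. To establish it, one takes the inscribed ellipsoid of maximal volume, uses its maximality to select $n$ contact points with a large determinant, and compares the result with the volume of the Euclidean ball (see also \cite{PS,FNZ}).

We keep the passage to the difference body and replace the rest by a direct induction. In suitable coordinates, \emph{every} hyperplane projection of a symmetric polytope $P$ has area at most $\frac n2\vol(P)$, while \emph{some} width of $P$ is at most $2/\sqrt n$. Both facts are read off from the same identity. So $P$ lies in a cylinder of volume at most $\sqrt n\vol(P)$, and a simplex around the base of this cylinder extends to a simplex around $P$ by adding one vertex. The coordinates are given by an explicit matrix. There is thus no extremal problem to solve, no contact points or determinants appear, and the volume of the ball is not needed.

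The ingredients have precedents. The coordinates are those in which the ellipsoid of Lutwak, Yang and Zhang \cite{LYZ1} is a ball. Bounding projections by means of Cauchy's formula in a well-chosen position is a familiar method; see \cite{Ball,GP,LYZ1,LYZ2}. Finding a long vector by taking a trace is also the mechanism in the usual proof of the Dvoretzky--Rogers lemma. Enclosing a body one dimension at a time is an old idea, which gives the factor $n!$ for parallelepipeds (cf.\ Macbeath \cite{Macbeath}), and our way of adding a vertex is a variant of the construction for the cube in \cite[Section 3]{GMP}. The contribution of this note is the observation that each dimension costs only a factor of order $\sqrt n$ (Lemma~\ref{cylinder}), for which we know no earlier reference, and the resulting proof of Theorem~\ref{main}.

Section~\ref{sec2} contains the whole proof, which relies on none of the works just cited. Section~\ref{sec3} records a by-product on parallelepipeds.

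\section{An inductive approach}\label{sec2}

The induction is carried out for symmetric polytopes, a class that is closed under projections.

\begin{proposition}\label{symmetric}
Every symmetric polytope $P\subset\R^n$ is contained in a centered simplex $S$ with
\[
\vol(S)\leq 4^{n-1}\sqrt{n!}\,\vol(P).
\]
\end{proposition}

The statement is unaffected by invertible linear maps, so we may choose the position of $P$. The next lemma makes that choice.

\begin{lemma}\label{cylinder}
Let $P\subset\R^n$, $n\geq2$, be a symmetric polytope. After applying an invertible linear map to $P$, there is $h>0$ such that
\[
P\subset B\times[-h,h]\qquad\text{and}\qquad 2h\vol_{n-1}(B)\leq\sqrt n\,\vol(P),
\]
where $B$ is the orthogonal projection of $P$ onto $\R^{n-1}=e_n^\perp$.
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_m$ be the facets of $P$, and let $\langle x,y_i\rangle=1$ be the equation of the hyperplane of $F_i$. The cones $\conv(\{0\}\cup F_i)$ tile $P$, so their relative volumes
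\[
p_i:=\frac{\vol(\conv(\{0\}\cup F_i))}{\vol(P)}=\frac{\vol_{n-1}(F_i)}{n\,\|y_i\|\vol(P)}
\]
add up to one. Since $P$ is bounded, the $y_i$ span $\R^n$, and the matrix $M:=\sum_i p_i\,y_iy_i^{t}$ is positive definite. Replacing $P$ by $M^{1/2}P$ preserves each $p_i$ and turns $y_i$ into $M^{-1/2}y_i$. We may therefore assume that
\begin{equation}\label{identity}
\sum_{i=1}^m p_i\,y_iy_i^{t}=\mathrm{Id}.
\end{equation}

Taking traces gives $\sum_i p_i\|y_i\|^2=n$, so $\|y_j\|\geq\sqrt n$ for some $j$. After a rotation, which preserves \eqref{identity}, we have $y_j=e_n/h$ with $0<h\leq1/\sqrt n$. Then $x_n\leq h$ on $P$, and by symmetry $P\subset B\times[-h,h]$.

The projections of the facets cover almost every point of $B$ exactly twice. Hence
\[
2\vol_{n-1}(B)=\sum_{i=1}^m\vol_{n-1}(F_i)\frac{|\langle y_i,e_n\rangle|}{\|y_i\|}
=n\vol(P)\sum_{i=1}^m p_i|\langle y_i,e_n\rangle|\leq n\vol(P),
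\]
by the Cauchy--Schwarz inequality, since $\sum_i p_i=1$ and, by \eqref{identity}, $\sum_i p_i\langle y_i,e_n\rangle^2=1$. Multiplying by $h\leq 1/\sqrt n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{symmetric}]
For $n=1$ take $S=P$. For $n\geq2$, let $P\subset B\times[-h,h]$ be as in Lemma~\ref{cylinder}. By induction, the symmetric polytope $B$ lies in a centered simplex $T\subset\R^{n-1}$ with
\[
\vol_{n-1}(T)\leq4^{n-2}\sqrt{(n-1)!}\,\vol_{n-1}(B).
\]
Let $S$ be the simplex with base $\frac{n+1}{n-1}T\times\{-h\}$ and apex $nh\,e_n$. The $n$ vertices of the base add up to $-nh\,e_n$, so $S$ is centered. For $|t|\leq1$, the section of $S$ at height $th$ is $\frac{n-t}{n-1}T$, which contains $T$ because $0\in T$. Thus $S\supset T\times[-h,h]\supset P$. Finally,
\begin{align*}
\vol(S)&=\frac{(n+1)h}{n}\Big(\frac{n+1}{n-1}\Big)^{n-1}\vol_{n-1}(T)
=\Big(1+\frac1n\Big)^{n}\Big(1+\frac1{n-1}\Big)^{n-1}h\vol_{n-1}(T)\\
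&\leq 8h\vol_{n-1}(T)
\leq4^{n-1}\sqrt{(n-1)!}\cdot2h\vol_{n-1}(B)
\leq4^{n-1}\sqrt{n!}\,\vol(P),
\end{align*}
where we used $e^2<8$, the choice of $T$ and Lemma~\ref{cylinder}.
\end{proof}

\subsection{Deduction of Theorem~\ref{main} and sharpness of the order}

It remains to symmetrize. The volume bound for the difference body is a weak form of the Rogers--Shephard inequality \cite{RS}. We include its standard proof, a shortened version of theirs.

\begin{proof}[Proof of Theorem~\ref{main}]
Translate $K$ so that its barycenter is the origin. Take a polytope $Q\supset K$ with $\vol(Q)\leq2\vol(K)$, for instance the convex hull of those cubes of a fine enough grid which meet $K$. The symmetric polytope $P:=Q-Q$ contains $K$, since $0\in Q$.

Every $x\in\frac12P$ has the form $\frac12(a-b)$ with $a,b\in Q$. By convexity, the set $\frac12(a+Q)=x+\frac12(b+Q)$ then lies in $Q\cap(x+Q)$. So Fubini's theorem gives
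\[
\vol(Q)^2=\int_{\R^n}\vol\big(Q\cap(x+Q)\big)\,dx\geq\vol\big(\tfrac12P\big)\vol\big(\tfrac12Q\big),
\]
that is, $\vol(P)\leq4^n\vol(Q)$. Proposition~\ref{symmetric} now provides a centered simplex $S\supset P\supset K$ with
\[
\vol(S)\leq4^{n-1}\sqrt{n!}\cdot4^n\cdot2\vol(K)\leq(16\sqrt n)^n\vol(K).\qedhere
\]
\end{proof}

The first proof in \cite{GMP} also yields $S_\circ(K)\leq d\sqrt n/L_{(K-K)^\circ}$, where $L_{(K-K)^\circ}$ is the isotropic constant of the polar of the difference body. Klartag and Lehec \cite{KL} have since proved that the isotropic constants of all convex bodies are bounded above by an absolute constant. Given their theorem, which is used nowhere else in this note, that variant also follows from \eqref{mainbound}.

As observed in \cite{GMP}, the ball shows that the order $\sqrt n$ is optimal. Here is a quick way to check this.

\begin{example}[The Euclidean ball]
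Let $S\supset B_2^n$ be a simplex, with barycentric coordinate functions $\lambda_0,\dots,\lambda_n$. Each $\lambda_i$ is affine and nonnegative on the ball, so $\|\nabla\lambda_i\|\leq\lambda_i(0)$. Since $\sum_i\lambda_i(0)=1$, Hadamard's inequality and the arithmetic--geometric mean inequality give
\[
\vol(S)=\frac{1}{n!\,|\det(\nabla\lambda_1,\dots,\nabla\lambda_n)|}\geq\frac{n^n}{n!}\geq1 .
\]
As $\vol(B_2^n)\leq(2\pi e/n)^{n/2}$, we obtain $S_\circ(B_2^n)\geq S(B_2^n)\geq\sqrt{n/(2\pi e)}$.
\end{example}

\section{The case of parallelepipeds}\label{sec3}

If we keep the cylinders instead of turning them into cones, the same induction proves the Dvoretzky--Rogers theorem on parallelepipeds.

\begin{proposition}\label{parallelepiped}
Every symmetric convex body $K\subset\R^n$ is contained in a symmetric parallelepiped of volume at most $\sqrt{n!}\,\vol(K)$.
\end{proposition}

\begin{proof}
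Suppose first that $K$ is a polytope. The case $n=1$ is trivial. For $n\geq2$, let $K\subset B\times[-h,h]$ be as in Lemma~\ref{cylinder}, and let $R\supset B$ be the parallelepiped given by induction. Then $R\times[-h,h]$ contains $K$ and has volume at most
\[
\sqrt{(n-1)!}\cdot2h\vol_{n-1}(B)\leq\sqrt{n!}\,\vol(K).
\]
A general $K$ has, by compactness, a smallest enclosing symmetric parallelepiped. Its volume is at most $\sqrt{n!}\,\vol(P)$ for every symmetric polytope $P\supset K$, and $\vol(P)$ can be taken arbitrarily close to $\vol(K)$.
\end{proof}

For comparison, the argument through contact points gives the factor $2^n\sqrt{n^n/n!}\,/\vol(B_2^n)$, which was improved by a bounded factor in \cite{PS} (see also \cite{FNZ}). Its $n$-th root is asymptotic to $\sqrt{2n/\pi}\approx0.80\sqrt n$, while Proposition~\ref{parallelepiped} gives $\sqrt{n/e}\approx0.61\sqrt n$.

\end{document}
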